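\documentclass[a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\val}{\operatorname{val}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{\bf The degree of invariants for trees of non-archimedean polynomials
and skeleta of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helminck showed that the tree of a separable polynomial $f(x)$ of degree $d$ over a
non-archimedean field is determined by the valuations of finitely many polynomials in its
coefficients. We prove that the least degree of polynomials that achieve this has order
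$d^{3/2}$, in every characteristic and residue characteristic. We also prove that a list of
$N$ such polynomials needs degree at least a constant times $d^2/\log(2N)$. The same bounds
hold for the skeleton of the curve $y^n=f(x)$ when $n$ is invertible in the residue field.
Finally, we answer a question of Helminck by showing that graphs without edge weights suffice
in his construction: one can use the complete bipartite graphs.
\end{abstract}

\section{Introduction}

Let $K$ be a complete algebraically closed non-archimedean field. The skeleton of an elliptic
curve over $K$ can be read off from the valuation of its $j$-invariant, a rational function of
small degree in the coefficients of the curve. Helminck \cite{Hel} proved that the valuations
of finitely many functions do the same for a superelliptic curve $y^n=f(x)$, provided that $n$
is invertible in the residue field. In this paper we ask how large the degree of such functions
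has to be.

The question is really about the roots $\alpha_1,\dots,\alpha_d$ of the separable polynomial
\[
f(x)=x^d-a_1x^{d-1}+\dots+(-1)^da_d .
\]
Their tree $T_f$ is the matrix of valuations $\val(\alpha_i-\alpha_j)$, considered up to
relabeling. We say that a list $P_1,\dots,P_N\in K[a_1,\dots,a_d]$ \emph{determines trees} if,
for all monic separable $f,g\in K[x]$ of degree $d$,
\[
\val P_i(f)=\val P_i(g)\ \text{ for all }i\quad\Longrightarrow\quad T_f\cong T_g .
\]
The \emph{degree} of the list is the largest total degree of a $P_i$. Such lists exist by
\cite[Theorem 1.1]{Hel}, and a later construction of Cowland Kellock \cite{CK1} gives one of
degree $2(d-1)^2$. Our main theorem shows that the correct exponent is $3/2$.

\begin{theorem}\label{Main}
\leavevmode
\begin{enumerate}
\item For every $d\ge2$ there is an explicit list of fewer than $d^{5\sqrt d}$ polynomials in
$\mathbf Z[a_1,\dots,a_d]$, of degree less than $5d^{3/2}$, that determines trees over every $K$.
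\item Let $d\ge16$. If a list of $N$ polynomials in $K[a_1,\dots,a_d]$ has degree $D$ and
determines trees, then
\begin{equation}\label{Lower}
D\ge\frac{(d-1)^{3/2}}{32}\qquad\text{and}\qquad D\ge\frac{(d-1)^2}{256\log_2(2N)} .
\end{equation}
\end{enumerate}
\end{theorem}

Part (2) makes no assumption on the form of the polynomials, and their coefficients may be
arbitrary elements of $K$. It covers rational functions as well, by listing numerators and
denominators. The second inequality shows that a list of degree $O(d^{3/2})$ has at least
$\exp(c\sqrt d)$ members for some $c>0$ and all large $d$. The length of the list in part (1) is
therefore optimal for its degree, up to a factor $O(\log d)$ in the exponent. In particular, a
list cannot have both polynomial length and optimal degree. We do obtain a list of length
$O(d^2\log d)$ and degree less than $2d^3$, see Proposition \ref{Short}.

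The invariants in \cite{Hel} are the coefficients of polynomials $F_{G,w}$ attached to graphs
$G$ with edge weights $w$. Helminck asked whether the weights can be dispensed with
\cite[Section 2.2.1]{Hel}. Our second theorem shows that they can. For the complete bipartite
graph $K_{r,s}$ with all weights equal to $1$, the roots of $F_{K_{r,s}}$ are the squared
resultants of the pairs of coprime monic factors of $f$ of degrees $r$ and $s$.

\begin{theorem}\label{Unweighted}
Two monic separable polynomials of degree $d$ have isomorphic trees if and only if they give
the same Newton polygon of $F_{K_{r,s}}$ for all $1\le r\le s$ with $r+s\le d$.
\end{theorem}

The skeleton of a superelliptic curve can carry less information than the tree of $f$. This
does not allow a smaller degree.

\begin{theorem}\label{Curves}
Let $d\ge16$ and let $n\ge2$ be invertible in the residue field of $K$. The valuations of the
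polynomials in Theorem \ref{Main}(1) determine the minimal weighted metric graph $\Sigma(X_n)$
of the curve $X_n:y^n=f(x)$. Every finite list in $K[a_1,\dots,a_d]$ with this property
satisfies \eqref{Lower}.
\end{theorem}

In Section \ref{SecFlags} we prove that two different chains of partitions of $d$ points can be
told apart at fewer than $\sqrt{6d}$ of their levels. This gives the upper bound in Section
\ref{SecUpper}. For the lower bound, in Section \ref{SecLower}, we construct pairs of trees that
a polynomial can only distinguish if it vanishes to high order where the roots collide in
pairs. Theorem \ref{Unweighted} is proved in Section \ref{SecBip} and Theorem \ref{Curves} in
Section \ref{SecCurves}.

\subsection{Connections to the existing literature}

Liu \cite{Liu} described the stable reduction of a genus two curve by its Igusa invariants, and
Helminck, El Maazouz and Kaya \cite{HEK} treated binary quintics and Picard curves. The passage
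from the tree of $f$ to the skeleton of $y^n=f(x)$ is worked out in \cite{BH} and
\cite[Section 3]{Hel}. In the arithmetic of hyperelliptic curves the tree is known as the
cluster picture \cite{DDMM}.

The work closest to Theorem \ref{Main} is that of Cowland Kellock \cite{CK1}. She attaches a
rational function $J_G$ to every chain of partitions of the roots, encoded as a graph with
weights up to $d-1$, and recovers the cluster picture from the valuations of these functions.
Their denominators are powers of the discriminant $\Delta$ up to $\Delta^{d-1}$, which gives the
degree quoted above. In \cite{CK2} she constructs absolute invariants of hyperelliptic curves
in a similar way. Our polynomials $P_{E,b}$ are sums of her functions multiplied by powers of
$\Delta$, and the use of a single dominant term in Lemma \ref{Dominant} comes from her work. The
new ingredient in the upper bound is that chains of length less than $\sqrt{6d}$ suffice. We
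know of no earlier superlinear lower bound on the degree.

Several other ideas are borrowed. Proposition \ref{Helly} is a Helly-type statement; the
relevance of such statements to separating invariants was pointed out by Domokos \cite{Dom}.
Its proof adapts the Cauchy--Schwarz argument in Khrapchenko's lower bound for Boolean formulas
computing parity \cite{Khr}. The trees in Lemma \ref{Parity} follow the standard parity formula
of quadratic size, and they are used in the spirit of the construction of Cai, F\"urer and
Immerman \cite{CFI}. Recovering a rooted tree from a polynomial by irreducibility and unique
factorization is a method used by Gordon and McMahon \cite{GM} for a different polynomial.

\subsection{Notation and terminology}

\begin{itemize}
\item The field $K$ has valuation ring $R$ and residue field $k$. Its valuation is nontrivial,
and we scale it so that $\val(\varpi)=1$ for some $\varpi\in K$. We write $[d]=\{1,\dots,d\}$.

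\item A \emph{tree} on a nonempty finite set $A$ is a symmetric real function $T_{ij}$ on pairs
of distinct elements such that $T_{il}\ge\min(T_{ij},T_{jl})$ for distinct $i,j,l$. An
isomorphism is a bijection that preserves these values. This is equivalent to the notion of a
marked tree filtration in \cite{Hel}: the number $T_{ij}$ is the height at which the paths
from $\infty$ to the leaves $i$ and $j$ separate. A tree is \emph{integral} if its values lie
in $\mathbf Z_{\ge0}$.

\item For a graph $G$ with vertices in $[d]$ and positive integer edge weights $w$, we put
\[
I_{G,w}=\prod_{ij\in E(G)}(\alpha_i-\alpha_j)^{2w(ij)} .
\]
As in \cite{Hel}, $F_{G,w}$ is the monic polynomial whose roots are the elements of the
$S_d$-orbit of $I_{G,w}$. We omit $w$ when all weights are $1$.

\item We identify symmetric polynomials in the $\alpha_i$ with polynomials in the $a_i$. A
symmetric polynomial of degree at most $D$ in each $\alpha_i$ has total degree at most $D$ in
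the $a_i$.
\end{itemize}

\section{Flags of partitions and tropical invariants}

This section contains the proofs of Theorems \ref{Main} and \ref{Unweighted}. We begin with the
combinatorial result behind the upper bound.

\subsection{Flags of partitions}\label{SecFlags}

\begin{mydef}\textbf{[Flags]}
A \emph{flag} of length $r\ge0$ on a nonempty finite set $A$ is a sequence
$\cF=(\Pi_1,\dots,\Pi_r)$ of partitions of $A$, each refining the previous one. Repetitions are
allowed. We put $\Pi_0=\{A\}$ and let $\Pi_{r+1}$ be the partition into singletons. An
isomorphism of flags is a bijection that respects each partition. For $j\in[r]$ we write
$\cF\sim_j\cG$ if $\cF$ and $\cG$ become isomorphic when the $j$-th partition is deleted from
both. If $r\ge1$, the \emph{children} of $\cF$ are the flags of length $r-1$ induced by
$(\Pi_2,\dots,\Pi_r)$ on the blocks of $\Pi_1$.
\end{mydef}

Two flags of length $r\ge1$ are isomorphic if and only if their children can be matched in
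isomorphic pairs. For $j\ge2$, we have $\cF\sim_j\cG$ if and only if their children can be
matched in $\sim_{j-1}$-equivalent pairs. Writing $|\Pi|$ for the number of blocks, we define
\[
\kappa(\cF)=\sum_{j=1}^r\bigl(|\Pi_{j+1}|-|\Pi_{j-1}|\bigr).
\]
The sum telescopes, so $\kappa(\cF)\le2(|A|-1)$. If $r\ge1$ and $\cF$ has children $\cF_a$, then
\begin{equation}\label{Kappa}
\kappa(\cF)=|\Pi_2|-1+\sum_a\kappa(\cF_a).
\end{equation}
We also put $\phi(x)=x^2+2x$. For the induction to work, we compare one flag with several others
at once.

\begin{lemma}\label{Khrap}
Let $\cF,\cG_1,\dots,\cG_t$ be flags of length $r$ with $\cG_i\not\cong\cF$ for all $i$. Let
$J_1,\dots,J_t\subset[r]$ be pairwise disjoint sets such that $\cF\sim_j\cG_i$ for every
$j\in J_i$. Then
\[
\sum_i\phi(|J_i|)\le3\kappa(\cF).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ both sides vanish. Let $r\ge1$ and put
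$n_i=|J_i\setminus\{1\}|$.

Consider an index $i$ with $n_i\ge1$. Then $r\ge2$, and $\cF$ and $\cG_i$ have equally many
children. Cancel a child of $\cF$ against an isomorphic child of $\cG_i$ for as long as this is
possible. There remain $c_i\ge1$ children on each side, and no remaining child of $\cF$ is
isomorphic to a remaining child of $\cG_i$. For $j\in J_i\setminus\{1\}$, the multisets of
$\sim_{j-1}$-classes on the two sides agreed before the cancellation, so they still agree. We
choose a matching $\pi_j$ of the remaining children in $\sim_{j-1}$-equivalent pairs. For
remaining children $a$ of $\cF$ and $b$ of $\cG_i$, let
\[
J_{i,a,b}=\{j-1:\ j\in J_i\setminus\{1\},\ \pi_j(a)=b\},\qquad
S_i=\sum_{a,b}\phi(|J_{i,a,b}|).
\]
The $c_i^2$ numbers $|J_{i,a,b}|$ have sum $c_in_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
S_i\ge n_i^2+2c_in_i .
\end{equation}
For $n_i=0$ we put $S_i=0$. For a fixed child $a$ of $\cF$, the sets $J_{i,a,b}$ are pairwise
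disjoint as $i$ and $b$ vary. Applying the induction hypothesis to each child gives
\begin{equation}\label{Ind}
\sum_iS_i\le3\sum_a\kappa(\cF_a).
\end{equation}

If $1\notin J_i$, then $\phi(|J_i|)\le S_i$ by \eqref{CS}. The lemma thus follows from
\eqref{Kappa} and \eqref{Ind} if no $J_i$ contains $1$. Suppose now that $1\in J_i$. This
happens for only one $i$, so it suffices to prove that
\[
|\Pi_2|\ge2\qquad\text{and}\qquad\phi(|J_i|)=n_i^2+4n_i+3\le S_i+3 .
\]
If $|\Pi_2|=1$, then $\cF\sim_1\cG_i$ forces the first two partitions of both flags to have one
block. Hence $\cF\cong\cG_i$, a contradiction. The second inequality is clear for $n_i=0$. For
$n_i\ge1$ it follows from \eqref{CS} once we know that $c_i\ge2$. The relation $\cF\sim_1\cG_i$
says that the two flags have the same multiset of grandchildren, up to isomorphism. This stays
true after the cancellation. If $c_i=1$, the two remaining children therefore have the same
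children, so they are isomorphic. This is again a contradiction.
\end{proof}

\begin{prop}\label{Helly}
Let $\cF$ and $\cG$ be non-isomorphic flags of the same length on $d$ points. Then there is a
set of $r\ge1$ levels, with $r(r+2)\le6(d-1)$, such that the flags obtained by keeping only
these levels are non-isomorphic.
\end{prop}

\begin{proof}
Choose a minimal set of levels on which the flags are non-isomorphic. It is nonempty, and the
two restricted flags are $\sim_j$-equivalent for every $j\in[r]$. Apply Lemma \ref{Khrap} with
$t=1$ and $J_1=[r]$.
\end{proof}

\subsection{Algebraic invariants of small degree}\label{SecUpper}

Let $d\ge2$ and $\nu=\binom d2$. For a partition $\Pi$ of $[d]$, let $e(\Pi)$ be the number of
pairs that it separates, and let $I_\Pi$ be the product of $(\alpha_i-\alpha_j)^2$ over these
pairs. We call a flag $\cF=(\Pi_1,\dots,\Pi_r)$ on $[d]$ \emph{strict} if
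$0<e(\Pi_1)<\dots<e(\Pi_r)$. Its \emph{type} is then the set
$\{e(\Pi_1),\dots,e(\Pi_r)\}\subset[\nu]$.

A strict flag has length at most $d-1$. It can be specified by an ordering of $[d]$ in which all
blocks are intervals, together with the first level, if any, that separates each pair of
neighbors. There are thus at most $d!\,d^{d-1}<d^{2d}$ strict flags. We number their
isomorphism classes by binary words of length $\beta=\lceil2d\log_2d\rceil$, and we write
$\chi_b(\cF)\in\{0,1\}$ for the $b$-th digit of the class of $\cF$.

\begin{mydef}\textbf{[Flag invariants]}
For a nonempty set $E\subset[\nu]$ and $b\in[\beta]$, we define
\[
P_{E,b}=\sum_{\cF=(\Pi_l)\text{ of type }E}\chi_b(\cF)\prod_lI_{\Pi_l}.
\]
\end{mydef}

This polynomial is symmetric and has degree at most $2|E|(d-1)$ in each root. It is therefore
an element of $\mathbf Z[a_1,\dots,a_d]$ of degree at most $2|E|(d-1)$. Likewise, the $\nu$
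nonleading coefficients of $F_{K_2}=\prod_{i<j}(x-(\alpha_i-\alpha_j)^2)$ have degree at most
$2(d-1)$.

\begin{mydef}\textbf{[Breaks]}
Label the roots of a monic separable polynomial $f$, and let $t_1\le\dots\le t_\nu$ be the
numbers $\val(\alpha_i-\alpha_j)$ for $i<j$. Put $h_f(e)=2(t_1+\dots+t_e)$. We call $e\in[\nu]$
a \emph{break} of $f$ if $e=\nu$ or $t_e<t_{e+1}$. For a break $e$, let $\Pi_f(e)$ be the
partition defined by the equivalence relation $\val(\alpha_i-\alpha_j)>t_e$. For a set $E$ of
breaks, these partitions form a strict flag $\cF_f(E)$ of type $E$.
\end{mydef}

The Newton polygon of $F_{K_2}$ gives the $t_e$, and hence $h_f$ and the set $E_f$ of all
breaks. The value $\val(\alpha_i-\alpha_j)$ equals $t_e$ for the first break $e$ at which $i$ and
$j$ are separated. Thus the $t_e$ and the isomorphism class of $\cF_f(E_f)$ determine $T_f$.

\begin{lemma}\label{Dominant}
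For every partition $\Pi$ we have $\val I_\Pi(f)\ge h_f(e(\Pi))$. If $e(\Pi)$ is a break, then
equality holds exactly when $\Pi=\Pi_f(e(\Pi))$. For a nonempty set $E$ of breaks,
\[
\val P_{E,b}(f)=\sum_{e\in E}h_f(e)\quad\Longleftrightarrow\quad\chi_b(\cF_f(E))=1 .
\]
\end{lemma}

\begin{proof}
A sum of $e$ of the $t_i$ is at least the sum of the $e$ smallest. If $e$ is a break, equality
holds for only one set of $e$ pairs, namely the set separated by $\Pi_f(e)$. It follows that
among the flags of type $E$, the product $\prod_lI_{\Pi_l}(f)$ has valuation
$\sum_{e\in E}h_f(e)$ for $\cF_f(E)$ and larger valuation for all others. So $P_{E,b}(f)$ has
this valuation exactly when the term of $\cF_f(E)$ occurs in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
Let $\rho\ge1$ be the largest integer with $\rho(\rho+2)\le6(d-1)$, so that $\rho+1<\sqrt{6d}$.
Our list consists of the nonleading coefficients of $F_{K_2}$ and all $P_{E,b}$ with
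$|E|\le\rho$. Its degree is at most $2\rho(d-1)<5d^{3/2}$. Since $\beta+1\le2d^2$ and
$\nu\le d^2/2$, its length is at most
\[
\nu+\beta\nu^\rho\le(\beta+1)\nu^\rho\le d^{2\rho+2}<d^{5\sqrt d}.
\]
Suppose that $f$ and $g$ give the same valuations. They then have the same $t_e$ and the same
breaks. If $T_f\not\cong T_g$, then $\cF_f(E_f)\not\cong\cF_g(E_f)$. By Proposition \ref{Helly}
there is a set $E\subset E_f$ with $1\le|E|\le\rho$ and $\cF_f(E)\not\cong\cF_g(E)$. These two
flags differ in some digit $\chi_b$. Lemma \ref{Dominant} now gives
$\val P_{E,b}(f)\ne\val P_{E,b}(g)$, a contradiction.
\end{proof}

\begin{exa}\label{Five}
Suppose that $\operatorname{char}(k)\ne2,3$, and let $f$ and $g$ have roots
\[
\{\varpi,\varpi^2,2\varpi^2,1+\varpi,1+2\varpi\}\quad\text{and}\quad
\{\varpi,2\varpi,3\varpi,1+\varpi^2,1+2\varpi^2\},
\]
as in \cite[Section 2.4.5]{Hel}. Both have breaks $6,9,10$. In both cases the block sizes are
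$(3,2)$ at the first break and $(2,1,1,1)$ at the second. No single level distinguishes $f$ from
$g$. The set $E=\{6,9\}$ does: the pair at the second level lies in the block of size three for
$f$, but not for $g$.
\end{exa}

At the cost of a larger degree, one can combine all types of the same cardinality.

\begin{prop}\label{Short}
There is an explicit list of $O(d^2\log d)$ polynomials in $\mathbf Z[a_1,\dots,a_d]$, of degree
less than $2d^3$, that determines trees over every $K$.
\end{prop}

\begin{proof}
For a strict flag $\cF$ of type $\{e_1<\dots<e_r\}$ with $e_r=\nu$, put $e_0=0$, $e_{r+1}=\nu$ and
$I_\cF=\prod_lI_{\Pi_l}^{\,e_{l+1}-e_{l-1}}$. For $r\le d-1$ and $b\le\beta$, let
$Q_{r,b}=\sum\chi_b(\cF)I_\cF$, summed over all such flags of length $r$. The exponents in
$I_\cF$ have sum less than $2\nu$, so $Q_{r,b}$ has degree less than $2d^3$. Extend $h_f$ to a
convex function on $[0,\nu]$ by linear interpolation. Then
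\[
\val I_\cF(f)\ \ge\ \sum_{l=1}^r(e_l-e_{l-1})\bigl(h_f(e_{l-1})+h_f(e_l)\bigr)\ \ge\
2\int_0^\nu h_f .
\]
The second inequality is an equality exactly when the type of $\cF$ contains $E_f$. For
$r=|E_f|$, Lemma \ref{Dominant} then shows that both are equalities exactly when
$\cF=\cF_f(E_f)$. For this $r$ we therefore have $\val Q_{r,b}(f)=2\int_0^\nu h_f$ if and only
if $\chi_b(\cF_f(E_f))=1$. Hence the $Q_{r,b}$ and the coefficients of $F_{K_2}$ determine trees.
\end{proof}

\subsection{Invariants for trees with twins}\label{SecLower}

We now turn to the lower bound. We first describe the valuation of a polynomial at a generic
configuration with a given tree.

\begin{mydef}\textbf{[Generic valuations]}
For an integral tree $U$ on a set $A$ and a nonzero $Q\in K[y_i:i\in A]$, we put
\[
L_U=\{y\in R^A:\val(y_i-y_j)\ge U_{ij}\text{ for }i\ne j\},\qquad
v_U(Q)=\inf_{y\in L_U}\val Q(y).
\]
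\end{mydef}

\begin{lemma}\label{Generic}
The number $v_U(Q)$ is finite. Given finitely many nonzero polynomials $Q$, there is a
$y\in L_U$ such that $\val Q(y)=v_U(Q)$ for each of them and $\val(y_i-y_j)=U_{ij}$ for all
$i\ne j$.
\end{lemma}

\begin{proof}
Number the elements of $A$ from $1$. For $i>1$, choose $p(i)<i$ with $U_{i,p(i)}$ maximal. Put
$z_1=y_1$ and $z_i=(y_i-y_{p(i)})/\varpi^{U_{i,p(i)}}$. For $j<i$ with $j\ne p(i)$, both
$U_{i,p(i)}$ and $U_{p(i),j}$ are at least $U_{ij}$. By induction on $i$, we see that $y\in L_U$
if and only if all $z_i$ lie in $R$. As $k$ is infinite, $v_U(Q)$ is the least valuation of a
coefficient of $Q$ in the coordinates $z_i$. It is attained whenever the reduction of $z$ avoids
a hypersurface, so it can be attained for finitely many $Q$ at once.

We add the polynomials $y_i-y_j$ to the given ones. It remains to see that
$v_U(y_i-y_j)=U_{ij}$. For this, take the vector that equals $\varpi^{U_{ij}}$ on
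$\{i\}\cup\{l:U_{il}>U_{ij}\}$ and $0$ elsewhere. It lies in $L_U$ and attains this value.
\end{proof}

From now on $d\ge16$ and $m=\lfloor d/2\rfloor$. Let $A=[m]$ if $d$ is even and
$A=\{0\}\cup[m]$ if $d$ is odd. We write the $d$ roots as
\[
y_i\quad(i\in A),\qquad y_i+u_i\quad(i\in[m]),
\]
and we call $\{y_i,y_i+u_i\}$ the $i$-th \emph{twin}. Every nonzero $P\in K[a_1,\dots,a_d]$ has
an expansion
\[
P=\sum_{\lambda\in\mathbf Z_{\ge0}^m}P_\lambda(y)\,u^\lambda .
\]
We put $\Lambda(P)=\{\lambda:P_\lambda\ne0\}$ and $|\lambda|=\sum_i\lambda_i$. The group $S_m$
permutes the twins, so $\Lambda(P)$ is stable under $S_m$ and
\begin{equation}\label{Sym}
P_{\sigma\lambda}(\sigma y)=P_\lambda(y)\qquad(\sigma\in S_m).
\end{equation}
Let $U$ be an integral tree on $A$, and let $\delta_1,\dots,\delta_m$ be integers larger than all
values of $U$. Replacing each $i\in[m]$ by a twin with value $\delta_i$ gives a tree
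$T(U,\delta)$ on $d$ points. In the coordinates $(y,u)$ we have
$L_{T(U,\delta)}=L_U\times\prod_i\varpi^{\delta_i}R$, and therefore
\begin{equation}\label{Gauss}
v_{T(U,\delta)}(P)=\min_{\lambda\in\Lambda(P)}
\Bigl(\sum_i\lambda_i\delta_i+v_U(P_\lambda)\Bigr).
\end{equation}
The degree of $P$ enters through the next lemma.

\begin{lemma}\label{Mult}
If $P\ne0$ has degree at most $D$, then $|\lambda|\le2D$ for some $\lambda\in\Lambda(P)$.
\end{lemma}

\begin{proof}
Choose distinct elements $c_i\in K$ for $i\in A$. Put $q_i=(x-c_i)^2-\xi_i(x-c_i)+\eta_i$ for
$i\in[m]$, and $q_0=x-c_0-\xi_0$ if $d$ is odd. The coefficients of $\prod_iq_i$ define a
polynomial map $(\xi,\eta)\mapsto a$ between affine spaces of dimension $d$. Its differential at
the origin sends $(\dot q_i)$, where $\deg\dot q_i<\deg q_i$, to
$\sum_i\dot q_i\prod_{j\ne i}q_j$. This is injective, because the $q_i$ are pairwise coprime at
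the origin. The map thus induces an isomorphism of completed local rings. Since $P$ vanishes to
order at most $D$ at every point, $P(a(\xi,\eta))$ contains a monomial of degree at most $D$.

Now put $z_i=y_i-c_i$ and substitute $\xi_i=2z_i+u_i$, $\eta_i=z_i(z_i+u_i)$ and $\xi_0=z_0$. The
result is $P$ in the coordinates $(z,u)$. For $i\in[m]$, the polynomials $\xi_i$ and $\eta_i$ are
the elementary symmetric functions of $z_i$ and $z_i+u_i$. So the substituted polynomials are
algebraically independent in every characteristic, and they are homogeneous of degree one or
two. Hence $P$ has a nonzero homogeneous component in $(z,u)$ of degree at most $2D$.
\end{proof}

\subsubsection{Comparing invariants}\label{SecCompare}

Let $r\ge2$ be a power of two with $2r^2\le m$, and put $M=\lfloor m/(2r)\rfloor\ge r$. We divide
$[m]$ into \emph{color classes} $C_1,\dots,C_{2M+1}$ with
\[
|C_1|=\dots=|C_{2M}|=r/2,\qquad |C_{2M+1}|=m-Mr\ge m/2 .
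\]
For $j\in[M]$ we call $W_j=C_{2j-1}\cup C_{2j}$ the $j$-th \emph{window}. We write
$s_l(\lambda)=\sum_{i\in C_l}\lambda_i$.

\begin{mydef}\textbf{[Windows seen by a polynomial]}
For $P\ne0$, let $\Lambda^*(P)$ be the set of $\lambda\in\Lambda(P)$ for which
\[
\bigl(|\lambda|,s_1(\lambda),\dots,s_{2M}(\lambda)\bigr)
\]
is lexicographically minimal. We say that $P$ \emph{sees} $j\in[M]$ if
$s_{2j-1}(\lambda)\ne s_{2j}(\lambda)$ for $\lambda\in\Lambda^*(P)$. This does not depend on the
choice of $\lambda$.
\end{mydef}

\begin{lemma}\label{Few}
A nonzero polynomial of degree at most $D$ sees at most $4D/m$ windows.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda^*(P)$. If $i\in C_l$ and $i'\in C_{l'}$ with $l<l'$, then
$\lambda_i\le\lambda_{i'}$. Otherwise exchanging these two entries would give an element of
$\Lambda(P)$ with a lexicographically smaller vector. If $P$ sees $j$, then $\lambda$ is not
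constant on $W_j$, so its maximum on $W_j$ exceeds its minimum by at least one. If $P$ sees $b$
windows, it follows that $\lambda_i\ge b$ for all $i\in C_{2M+1}$. Thus
$bm/2\le|\lambda|\le2D$ by Lemma \ref{Mult}.
\end{proof}

We next construct two colored trees that are interchanged by swapping the two colors of any one
window.

\begin{lemma}\label{Parity}
Let $J\subset[M]$ be a set whose cardinality is a power of two. There are integral trees $Y_J^+$
and $Y_J^-$, with points colored by the numbers $2j-1$ and $2j$ for $j\in J$, such that:
\begin{enumerate}
\item there is no color-preserving isomorphism between $Y_J^+$ and $Y_J^-$;
\item for every $j\in J$, exchanging the colors $2j-1$ and $2j$ turns each of them into a colored
tree isomorphic to the other;
\item if $|J|\ge2$, each color occurs $|J|/2$ times in each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J=\{j\}$ we take one point of color $2j-1$ and one point of color $2j$. For trees $X$ and
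$Y$, let $\langle X,Y\rangle$ be their disjoint union, with the values inside $X$ and inside $Y$
raised by one and with value $0$ between them. It determines the unordered pair $\{X,Y\}$. For
$|J|\ge2$, split $J$ into halves $J'$ and $J''$ and put
\[
Y_J^\epsilon=\bigl\langle\langle Y_{J'}^+,Y_{J''}^\epsilon\rangle,\
\langle Y_{J'}^-,Y_{J''}^{-\epsilon}\rangle\bigr\rangle\qquad(\epsilon=\pm).
\]
By induction the four constituents are pairwise non-isomorphic as colored trees. The partner of
$Y_{J'}^+$ therefore determines $\epsilon$, which gives (1). Exchanging $2j-1$ and $2j$ reverses
either both signs over $J'$ or both signs over $J''$. In each case the result is isomorphic to
$Y_J^{-\epsilon}$, which gives (2). By induction each color of $J'$ occurs $|J'|$ times in
$Y_{J'}^+$ and $Y_{J'}^-$ together, and likewise for $J''$. This gives (3).
\end{proof}

Fix $J\subset[M]$ with $|J|=r$. By (3) we can identify the points of each of $Y_J^\pm$ with
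$\bigcup_{j\in J}W_j$, in such a way that color $l$ corresponds to $C_l$. Let $U^\pm$ be the tree
on $A$ that equals $Y_J^\pm+1$ on pairs in this union and $0$ on all other pairs. By (2), for
each $j\in J$ there is a permutation $\sigma_j\in S_m$ that carries $U^+$ to $U^-$, exchanges
$C_{2j-1}$ and $C_{2j}$, and preserves every other color class. For a large integer $B$ we put
\[
\delta_i=\begin{cases}B^{2M+1}+B^{2M+1-l}&\text{if }i\in C_l\text{ with }l\le2M,\\
B^{2M+1}&\text{if }i\in C_{2M+1},\end{cases}
\qquad T_J^\pm=T(U^\pm,\delta).
\]
The trees $T_J^+$ and $T_J^-$ are not isomorphic. Indeed, an isomorphism would send each twin to
a twin with the same value $\delta_i$, and hence with the same color. This contradicts (1).

\begin{prop}\label{Blind}
Let $P_1,\dots,P_N$ be nonzero polynomials, none of which sees every $j\in J$. For all
sufficiently large $B$ there are monic separable polynomials $f^+$ and $f^-$, with trees $T_J^+$
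and $T_J^-$, such that $\val P_i(f^+)=\val P_i(f^-)$ for all $i$.
\end{prop}

\begin{proof}
Let $P$ be one of the polynomials. The term of $\lambda$ in \eqref{Gauss} is
\[
B^{2M+1}|\lambda|+\sum_{l=1}^{2M}B^{2M+1-l}s_l(\lambda)+v_{U^\pm}(P_\lambda).
\]
The set $\Lambda(P)$ is finite, and the last summand does not depend on $B$. For large $B$ the
minimum is therefore attained on $\Lambda^*(P)$, and
\[
v_{T_J^\pm}(P)=c+\min_{\lambda\in\Lambda^*(P)}v_{U^\pm}(P_\lambda)
\]
with the same number $c$ for both signs. Choose $j\in J$ that $P$ does not see. The permutation
$\sigma_j$ exchanges $s_{2j-1}$ and $s_{2j}$ and preserves the other sums, so it maps
$\Lambda^*(P)$ onto itself. It also maps $L_{U^+}$ onto $L_{U^-}$, so \eqref{Sym} gives
$v_{U^-}(P_{\sigma_j\lambda})=v_{U^+}(P_\lambda)$. We conclude that $v_{T_J^+}(P)=v_{T_J^-}(P)$.
For $B$ large enough this holds for all the $P_i$, and Lemma \ref{Generic} provides the roots of
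$f^+$ and $f^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
We may replace any zero polynomial in the list by $1$. Let $b$ be the largest number of windows
seen by one of the $P_i$. By Proposition \ref{Blind}, for every $r$-element set $J\subset[M]$
some $P_i$ sees all of $J$. Hence $b\ge r$ and
\[
1\le N\binom br\Big/\binom Mr\le N(b/M)^r .
\]
Lemma \ref{Few} now gives, for every power of two $r\ge2$ with $2r^2\le m$,
\begin{equation}\label{General}
D\ge\frac m4\max\bigl(r,\ MN^{-1/r}\bigr).
\end{equation}
Such an $r$ exists because $m\ge8$. The largest one satisfies $r>\frac12\sqrt{m/2}$. As
$m\ge(d-1)/2$, we obtain $D\ge(d-1)^{3/2}/32$.

For the second inequality, put $L=\log_2(2N)\ge1$ and let $r$ be the power of two with
$L<r\le2L$. If $2r^2\le m$, then $M\ge m/(4r)\ge m/(8L)$ and $N^{-1/r}\ge1/2$. In this case
\eqref{General} gives $D\ge m^2/(64L)\ge(d-1)^2/(256L)$. If $2r^2>m$, then $L>\sqrt{d-1}/4$, and
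the second inequality follows from the first.
\end{proof}

\begin{rem}
Theorem \ref{Main} determines the least degree up to a constant factor; we have not tried to
optimize the constants. It does not determine the least degree for each prescribed length $N$.
For lists of length polynomial in $d$, there is a gap between the lower bound of order
$d^2/\log d$ and the bound $2d^3$ of Proposition \ref{Short}.
\end{rem}

\subsection{Trivially weighted graphs}\label{SecBip}

We collect the Newton polygons in Theorem \ref{Unweighted} into one polynomial in two variables.
Let $\mathbf L$ be the fraction field of the ring of finite sums $\sum c_tq^t$ with
$c_t\in\mathbf C$ and $t\in\mathbf R$. The smallest exponent of $q$ defines a valuation on
$\mathbf L$ with residue field $\mathbf C$.

\begin{mydef}\textbf{[Bipartite polynomial of a tree]}
For a tree $T$ on $A$ and disjoint sets $S,S'\subset A$, put
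$T(S,S')=\sum_{i\in S,\,j\in S'}T_{ij}$. We define
\[
Z_T(x,y)=\sum_{S\cap S'=\emptyset}q^{T(S,S')}x^{|S|}y^{|S'|}\in\mathbf L[x,y].
\]
The sum is over ordered pairs, and empty sets are allowed. Thus $Z_T$ has constant term $1$ and
total degree $|A|$.
\end{mydef}

\begin{lemma}\label{Irred}
If all values of $T$ are positive, then $Z_T$ is irreducible over $\mathbf L$.
\end{lemma}

\begin{proof}
Put $t=|A|$. The coefficients of $Z_T$ lie in the valuation ring. Only the terms with
$S=\emptyset$ or $S'=\emptyset$ survive in the reduction, which is therefore
\[
(1+x)^t+(1+y)^t-1 .
\]
This polynomial has degree $t$. It is irreducible over $\mathbf C$, since it defines a smooth
projective Fermat curve. Suppose that $Z_T$ is a product of two nonconstant polynomials. By
Gauss's lemma we can scale them to have integral coefficients. Their degrees have sum $t$, and so
do the degrees of their reductions. Neither degree can drop, so the reduction of $Z_T$ is
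reducible, a contradiction.
\end{proof}

\begin{prop}\label{Complete}
The polynomial $Z_T$ determines $T$ up to isomorphism.
\end{prop}

\begin{proof}
We use induction on $|A|=\deg Z_T$, the case of one point being clear. For $|A|\ge2$, the
valuation of the coefficient of $xy$ is $c=\min T_{ij}$. Multiplying the coefficient of $x^ry^s$
by $q^{-crs}$ gives the polynomial of the tree $T-c$. We may thus assume that $c=0$. Declare $i$
and $j$ equivalent if $i=j$ or $T_{ij}>0$. There are at least two classes $A_l$, and $T$ vanishes
on pairs from different classes. Hence
\[
Z_T=\prod_lZ_{T|A_l}.
\]
The factors have constant term $1$, and they are irreducible by Lemma \ref{Irred}. By unique
factorization, $Z_T$ determines them as a multiset. By induction they determine the trees
$T|A_l$, and these determine $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unweighted}]
The Newton polygon of $F_{K_{r,s}}$ is equivalent to the multiset of valuations of its roots.
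These are the numbers $2T_f(S,S')$ with $|S|=r$ and $|S'|=s$, where $(S,S')$ and $(S',S)$ give
the same root if $r=s$. So the polygon depends only on $T_f$, and it determines the coefficients
of $x^ry^s$ and $x^sy^r$ in $Z_{T_f}$. The coefficients of $x^r$ and $y^r$ are $\binom dr$. The
polygons thus determine $Z_{T_f}$, and we apply Proposition \ref{Complete}.
\end{proof}

\begin{rem}
In particular, the valuations of the coefficients of the $F_{K_{r,s}}$ determine the tree, which
is what Helminck asked. For the converse one has to use Newton polygons, and the ``only if''
direction of \cite[Theorem 1.1]{Hel} should be read in this way too. For example, $x^3-1$ and
$x^3-x$ have the same tree if $\operatorname{char}(k)\ne2,3$, but the coefficient
$(a_1^2-3a_2)^2$ of $F_{K_2}$ is $0$ for the first and $9$ for the second.
\end{rem}

\begin{rem}
Graphs of bounded order do not suffice for all $d$, whatever their weights. Consider the trees
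$T_J^\pm$ with $r$ as large as possible, and let $G$ have fewer than $2r$ vertices. For an
injection $\iota$ of its vertices into the roots, let $j\in J$ be least such that the image
contains no complete twin from $W_j$. Let $\sigma_j$ act on the roots by permuting the twins. It
preserves every window, so $\iota\mapsto\sigma_j\circ\iota$ is a permutation of the set of
injections. On the image of $\iota$ it carries the values of $T_J^+$ to those of $T_J^-$. The
Newton polygon of $F_{G,w}$ is thus the same for both trees. For $d\ge16$, a family of weighted
graphs whose Newton polygons determine the tree must therefore contain a graph with at least
$2r>\frac12\sqrt{d-1}$ vertices.
\end{rem}

\section{The reduction type of superelliptic curves}\label{SecCurves}

Let $n\ge2$ be invertible in $k$. We realize $T_f$ in $\mathbf P^{1,\mathrm{an}}$ as the convex
hull of the roots and $\infty$, and we write $\Gamma_f$ for the finite metric tree spanned by its
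branch points. We use the following description from \cite[Section 3.1]{Hel}; see \cite{BH} for
discretely valued fields.

\begin{theorem}\label{Known}\textbf{[Skeleta of superelliptic curves]}
The preimage $\Sigma_f$ of $\Gamma_f$ in $X_n^{\mathrm{an}}$ is a skeleton of $X_n$, with quotient
$\Gamma_f$ by $\mathbf Z/n\mathbf Z$. As a weighted metric graph it is determined by $T_f$. An
edge of length $\ell$ that separates $s$ roots from $\infty$ has $\gcd(n,s)$ preimages, each of
length $\ell\gcd(n,s)/n$. A vertex of $T_f$ adjacent to a root has one preimage. The genera of
the vertices are given by the local Riemann--Hurwitz formula.
\end{theorem}

It remains to show that the trees of Section \ref{SecCompare} can still be told apart on the
covering.

\begin{lemma}\label{Skeleta}
Let $f^\pm$ have tree $T_J^\pm$. If $B$ is sufficiently large, then the minimal skeleta of
$y^n=f^+(x)$ and $y^n=f^-(x)$ are not isometric.
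\end{lemma}

\begin{proof}
Let $f$ be either polynomial. We recover $T_f$ from the minimal skeleton. The leaves of
$\Gamma_f$ are the branch points of the $m$ twins. The vertex at height $0$ has valence
$m-r^2+1\ge5$, and all other vertices have valence three. The edges that do not end in a leaf
have length one.

The $i$-th leaf has a unique preimage $p_i$. It has valence $\gcd(n,2)$ and genus
$\lfloor(n-1)/2\rfloor$. All other vertices of $\Sigma_f$ have valence at least three. So
$\Sigma_f$ has no leaf of genus zero, and it is the minimal skeleton. For large $B$, the edges at
the $p_i$ have length greater than one, while all other edges have length at most one. If there
are two edges at $p_i$, they have the same length. Consider the function on $\Sigma_f$ that gives
the distance to the set of points of valence at least three. The $p_i$ are exactly its local
maxima with value greater than one. The set of the $p_i$ is thus determined by the metric graph.

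Give each edge of $\Gamma_f$ the length of its preimages. The map $\Sigma_f\to\Gamma_f$ then
preserves the lengths of paths. The path between two leaves lifts to a path between the
corresponding $p_i$ and $p_j$, because these are the only preimages. Hence the distances between
the $p_i$ are the distances between the leaves of the rescaled tree, and these determine that
tree. The vertex at height $0$ is its only vertex of valence greater than three. For each edge,
the number $s$ is twice the number of leaves beyond it, so we can undo the rescaling. This
recovers $\Gamma_f$ with its heights, and hence $T_f$. The lemma follows since
$T_J^+\not\cong T_J^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Curves}]
The first statement follows from Theorems \ref{Main}(1) and \ref{Known}. Suppose that the
valuations of $P_1,\dots,P_N$, which we may take to be nonzero, determine $\Sigma(X_n)$. By
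Proposition \ref{Blind} and Lemma \ref{Skeleta}, for every $r$-element set $J\subset[M]$ some
$P_i$ sees all of $J$. This is the only property of the list used in the proof of Theorem
\ref{Main}(2), so \eqref{Lower} holds.
\end{proof}

\end{document}
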